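\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\vt}{\vartheta}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Optimal Weak-$L^4$ Estimate of Global Coulomb Gauges in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a principal bundle with compact semisimple structure group $G$ over a closed manifold $M$ of dimension $n\ge4$, and suppose that $P$ has a $W^{1,2}$ section. We prove that every connection $A$ of class $W^{1,2}\cap L^4$ has a global gauge in which its connection form $a$ satisfies $d^*a=0$ and
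$\|a\|^4_{L^{4,\infty}}\le C(M,G)(1+\|F_A\|_{L^2}^2)$.
The space and the power of the curvature are optimal. The case $n=4$, $G=\mathrm{SU}(2)$ solves an open problem of Petrache and Rivi\`ere and strengthens a theorem of Y.~Wang.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a $4$-ball, a connection with small curvature in $L^2$ has a Coulomb gauge controlled in $W^{1,2}\subset L^4$, by Uhlenbeck's theorem \cite{U82}. On a closed manifold with large curvature, characteristic classes rule out a global $L^4$ gauge. Petrache and Rivi\`ere \cite{PR14} showed that on an $\mathrm{SU}(2)$-bundle over a $4$-manifold there is nevertheless a singular global gauge whose weak-$L^4$ norm is bounded by some function of $\|F_A\|_{L^2}$. Their Open Problem 1.3 asks whether the gauge can also be made Coulomb.

The closest earlier work is that of Wang \cite{W18}. In the same setting he minimized the $L^2$ norm of the connection form $a$, and bounded the quantity
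\[
\|a\|_{\mathcal L^{4,\infty}}=\|1/s_a\|_{L^{4,\infty}},\qquad
s_a(x)=\sup\Big\{r:\sup_{y\in B_r(x)}\int_{B_r(y)}|a|^4\le1\Big\},
\]
by an unspecified function of $\|F_A\|_{L^2}$. As he points out, this does not control the $L^{4,\infty}$ norm, so the problem remained open. For the related extension problem for Sobolev maps into general targets, the weak-type bounds of \cite{PVS,BVS} are at least exponential in the energy. In dimension $n>4$, controlled Coulomb gauges were constructed in \cite{MR03,TT04} when the curvature is small in a Morrey norm.

In this paper we solve the problem with the optimal dependence on the curvature. The estimate holds for all compact semisimple groups and, with the same exponents, in every dimension.

\subsection{Main results}
Let $M$ be a closed connected Riemannian manifold of dimension $n\ge4$. Let $P\to M$ be a smooth principal bundle with compact connected structure group $G$, and fix a bi-invariant metric on $G$. A \emph{Coulomb minimizer} for $A$ is a $W^{1,2}$ section $\Theta$ of $P$ which minimizes $\int_M|\Theta^*A|^2$. We write
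\[
a=\Theta^*A,\qquad F=F_A,\qquad \Lambda=1+\int_M|F|^2 .
\]

\begin{theorem}\label{main}
Suppose that $G$ is semisimple and that $P$ has a $W^{1,2}$ section. There is $C=C(M,G)$ such that every connection $A$ of class $W^{1,2}\cap L^4$ has a Coulomb minimizer with $d^*a=0$ and
\begin{equation}\label{mainest}
\|a\|_{L^{4,\infty}(M)}^4+\|\nabla a\|_{L^{2,\infty}(M)}^2\le C\Lambda .
\end{equation}
If $n=4$, then also $\|a\|^4_{\mathcal L^{4,\infty}(M)}\le C\Lambda$.

If $A$ is smooth, these estimates hold for every Coulomb minimizer. Moreover, every Coulomb minimizer is then smooth outside a closed set whose $(n-4)$-dimensional Hausdorff measure is at most $C\Lambda$.
\end{theorem}

\begin{remark}
The hypothesis on $P$ is necessary, since a gauge with $a\in L^2$ is a $W^{1,2}$ section. It always holds if $G$ is simply connected. In that case $\pi_i(G)=0$ for $i\le2$, so $P$ has a Lipschitz section over the $3$-skeleton of a triangulation, and its radial extension to the higher simplices is in $W^{1,2}$. For $n=4$ we have $W^{1,2}\subset L^4$, so Theorem \ref{main} contains the main theorem of \cite{W18}.
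\end{remark}

\begin{corollary}\label{allgroups}
Let $n=4$, let $G$ be any compact connected Lie group, and suppose that $P$ has a $W^{1,2}$ section. Every $W^{1,2}$ connection has a global gauge with $d^*a=0$ and $\|a\|_{L^{4,\infty}}\le C(M,G)(1+\|F\|_{L^2})$.
\end{corollary}

\begin{remark}
The Appendix shows that the power of $\Lambda$ in the bound for $a$ cannot be lowered, and that $L^{4,\infty}$ cannot be replaced by $L^{4,q}$ with $q<\infty$. It also shows that semisimplicity cannot be dropped when $n>4$. All three statements hold even without the Coulomb condition.
\end{remark}

\subsection{Preliminaries and terminologies}
Put $k=n-4$ and $p=\frac{2n}{n+1}$. Constants $c,C>0$ depend only on $M$ and $G$ unless stated otherwise, and $\approx$ denotes equality up to such constants. Fix $r_0>0$ so small that balls of radius $100r_0$ are convex and nearly Euclidean in normal coordinates. We write $[y,z]$ for the minimizing geodesic, and
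\[
\|\phi\|_{q;x,s}=\Big(\fint_{B_s(x)}|\phi|^q\Big)^{1/q}.
\]
For $s\ge0$ we use the truncated maximal functions
\[
h_s(x)=\sup_{t>s}\big\|1+|F|\big\|_{p;x,t},\qquad
\kappa_s(x)=h_s(x)^{1/2}+\sup_{t>s}\|a\|_{2;x,t}.
\]
Their scale invariant versions are
\[
f(x,s)=s^2h_s(x),\qquad \vt(x,s)=s\kappa_s(x),\qquad e=f^2\min(\vt,\vt^{-1})^{1/2}.
\]
All five functions \emph{vary slowly}: they change by a bounded factor if $s$ changes by a bounded factor and $x$ moves by $O(s)$. We use this without comment. Note also that $f(x,s)\ge s^2$, and that $h_t\le C(s/t)^{(n+1)/2}h_s$ for $t\le s$. Since $p<2$, the maximal theorem gives
\begin{equation}\label{maxthm}
\int_Mh_0^2\le C\Lambda .
\end{equation}

\subsection{Outline of the proofs and techniques}
As in \cite{W18}, we treat $\Theta$ as a perturbed minimizing harmonic map into $G$. Such maps are singular in codimension four, by a theorem of Krantz \cite{K26}. When $F=0$, a weak-$L^4$ bound therefore follows from the work of Naber and Valtorta \cite{NV17}; see \cite{NV18} for perturbations that decay like a power of the scale. Our perturbation is only square summable over scales, whereas the error in the monotonicity formula is linear in $F$. This is the main difficulty.

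Sections \ref{prep}--\ref{cpt} contain the local theory. In Section \ref{pack} we prove a packing estimate for singular balls. The link between second moments and radial energy used there is the idea behind the $L^2$ best approximation theorem of \cite{NV17}. In place of their Reifenberg theorem and covering argument, we differentiate the entropy along the heat flow. The posterior covariance which appears is familiar from stochastic localization \cite{E13}, and heat flow entropy is used in \cite{DGPR} to bound measures on thin sets.

In Section \ref{mono} we use the Bianchi identity to make the error in the monotonicity formula quadratic in $F$. The price is a small multiple of a term measuring how far $a$ is from a cylindrical cone. The packing estimate controls that same term, and so it can be absorbed in Section \ref{glob}. Section \ref{approx} removes the smoothness assumption.

\section{Preparation}\label{prep}

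Until Section \ref{approx}, $G$ is semisimple, $A$ is smooth, and $\Theta$ is any Coulomb minimizer. Minimizers exist by the direct method.

\subsection{Basic properties of Coulomb minimizers}
Take a smooth trivialization over a ball, with connection form $b$. Then $\Theta$ is a map $u$ into $G$, and $a=u^{-1}du+u^{-1}bu$. A $W^{1,2}$ map on a ball lifts to the universal cover \cite{BC07}, which is compact. In local arguments we use this lift, and so assume $G$ to be simply connected. The map $u$ minimizes $\int|du\,u^{-1}+b|^2$ for its boundary values. We embed $G$ isometrically in some $\mathbb R^N$.

The first variation and the structure equation give, in distributions,
\begin{equation}\label{hodge}
d^*a=0,\qquad |da|\le|F|+C|a|^2 .
\end{equation}
Conjugating by $\Theta$, we may also regard $a$ as the $\operatorname{ad}P$-valued form $du\,u^{-1}+b$. If $\nabla$ couples $A$ with the Levi-Civita connection, the same two equations read
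\begin{equation}\label{cov}
\nabla_ia_i=0,\qquad \nabla_ia_j-\nabla_ja_i=F_{ij}+[a_i,a_j].
\end{equation}
For a smooth gradient vector field $X$ put
\[
T=(\operatorname{div}X)g-2\nabla X,\qquad \Omega_{ij}=X_ia_j-X_ja_i .
\]
Moving $\Theta$ by the horizontal lift of the flow of $X$ gives the stationarity equation (see also \cite[Section 2.2]{W18})
\begin{equation}\label{stat}
\int_M T_{ij}\langle a_i,a_j\rangle=-\int_M\langle F_{ij},\Omega_{ij}\rangle .
\end{equation}
Expanding the divergence of $\Omega$ and using \eqref{cov}, we find the same tensor $T$:
\begin{equation}\label{divO}
\nabla_i\Omega_{ij}=T_{ij}a_i+\nabla_j(a(X))+X_iF_{ij}+[a(X),a_j].
\end{equation}

\subsection{Energy bounds}

\begin{lemma}\label{radial}
Over $B=B_s(x)$, $s\le10r_0$, there is a smooth trivialization with $\|b\|_{2;x,s}\le Csh_s(x)$.
\end{lemma}

\begin{proof}
For $\phi\ge0$ and $z\in B$, polar coordinates at $z$ give
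\begin{equation}\label{polar}
\begin{split}
\int_B\Big(\int_{[z,y]}\phi\Big)dy&\le Cs^n\int_B\frac{\phi(y)\,dy}{d(y,z)^{n-1}},\\
\int_B\Big(\int_{[z,y]}\phi\Big)\frac{dy}{d(y,z)^{n-1}}&\le Cs\int_B\frac{\phi(y)\,dy}{d(y,z)^{n-1}}.
\end{split}
\end{equation}
By the choice of $p$, the Hardy--Littlewood--Sobolev inequality gives
\begin{equation}\label{hls}
\int_B\int_B\frac{\phi(y)\phi(z)}{d(y,z)^{n-1}}\,dy\,dz\le Cs^{n+1}\|\phi\|_{p;x,s}^2 .
\end{equation}
The radial gauge centered at $z$ satisfies
\[
|b^z(y)|^2\le C\Big(\int_{[z,y]}|F|\Big)^2=2C\int_{y'\in[z,y]}|F(y')|\int_{[y',z]}|F| .
\]
Integrate in $y$ using the first line of \eqref{polar}, then in $z$ using the second, and apply \eqref{hls}. We get $\int_B\int_B|b^z|^2\le Cs^{2n+2}h_s(x)^2$. Now choose $z$.
\end{proof}

The next argument goes back to Hardt, Kinderlehrer and Lin \cite{HKL88}.

\begin{lemma}\label{cacc}
For $s\le5r_0$ we have $\|a\|_{2;x,s}\le C/s+Csh_s(x)$ and
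\begin{equation}\label{hybrid}
\|a\|_{2;x,s}\le\tfrac12\|a\|_{2;x,2s}+C\|a\|_{1;x,2s}+Csh_s(x).
\end{equation}
\end{lemma}

\begin{proof}
We use \cite[Theorem 6.2]{HL87}. Since $G$ is compact and simply connected, it says that a $W^{1,2}$ map from a ball to $\mathbb R^N$ with trace in $G$ can be replaced by a map into $G$ with the same trace and at most $C$ times the energy.

Work in the gauge of Lemma \ref{radial} on $B_{2s}(x)$, and let $\bar u$ be the mean of $u$. For $s\le t<t'\le2s$, apply the theorem on $B_{t'}$ to $\zeta\bar u+(1-\zeta)u$, where $\zeta$ is a cutoff equal to $1$ on $B_t$. Minimality gives
\[
\int_{B_t}|du|^2\le C\int_{B_{t'}\setminus B_t}|du|^2+\frac{C}{(t'-t)^2}\int_{B_{2s}}|u-\bar u|^2+C\int_{B_{2s}}|b|^2 .
\]
Hole filling and the usual iteration yield $\|a\|_{2;x,s}\le Cs^{-1}\|u-\bar u\|_{2;x,2s}+Csh_s(x)$. The first claim follows because $u$ is bounded. The second follows from $s^{-1}\|u-\bar u\|_{2;x,2s}\le\delta\|du\|_{2;x,2s}+C_\delta\|du\|_{1;x,2s}$, valid for all $\delta>0$.
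\end{proof}

The weak $(1,1)$ inequality, in Kolmogorov's form, gives
\begin{equation}\label{kolm}
\fint_{B_s(x)}h_0\le Ch_s(x),\qquad \fint_{B_s(x)}\kappa_0\le C\kappa_s(x).
\end{equation}
In the other direction, $h_0\ge ch_s(x)$ and $\kappa_0\ge c\kappa_s(x)$ throughout $B_s(x)$.

\begin{lemma}\label{energy}
For $s\le r_0$ we have $f^{1/2}\le\vt\le C(1+f^{1/2})$. Consequently
\begin{equation}\label{eprop}
e\approx f^2\vt^{1/2}\ \text{ if }f\le C,\qquad e\approx f^{7/4}\ \text{ if }f\ge c,\qquad \vt\min(f,f^2)\le Ce .
\end{equation}
\end{lemma}

\begin{proof}
For $y\in B_s(x)$ let $t_y$ be the largest $t\le s$ with $f(y,t)\le1$. Lemma \ref{cacc} gives $\int_{B_{5t_y}(y)}|a|^2\le Ct_y^{n-2}$. Either $t_y=s$ or $f(y,t_y)=1$, so $t_y^{-2}\le s^{-2}+Ch_0$ on $B_{t_y}(y)$. By Vitali's lemma and \eqref{kolm},
\[
\|a\|_{2;x,s}^2\le C\fint_{B_{2s}(x)}(s^{-2}+h_0)\le C(s^{-2}+h_s(x)).
\]
By covering, the same bound holds for radii larger than $r_0$. Taking the supremum over radii proves the lemma.
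\end{proof}

\begin{lemma}\label{carleson}
If $s_j=\mu^j$ with $0<\mu\le\frac12$, then $\sum_{s_j\le r_0}s_j^{-4}\int_Me(x,s_j)\,dx\le C\Lambda$.
\end{lemma}

\begin{proof}
By \eqref{kolm}, $\kappa_0\approx\kappa_s(x)$ on at least half of $B_s(x)$. Hence
\[
s^{-4}e(x,s)\le C\fint_{B_s(x)}h_0^2\min\big(s\kappa_0,(s\kappa_0)^{-1}\big)^{1/2}.
\]
Integrate in $x$, sum the geometric series over $s=s_j$, and use \eqref{maxthm}.
\end{proof}

\section{The $\epsilon$-regularity theorem}\label{epsreg}

\begin{theorem}\label{eps}
There are $\epsilon_0,C_1>0$ with the following property. If $0\le\tau\le s\le r_0$, $\vt(x,s)\le\epsilon_0$ and $s^2h_\tau(x)\le\epsilon_0^2$, then $\kappa_\tau(x)\le C_1/s$.
\end{theorem}

\begin{proof}
The Green kernel of $d+d^*$ is $O(d(y,z)^{1-n})$. Apply it to $\zeta a$, where $\zeta$ is supported in $B_s(x)$ and equals $1$ on $B_{s/2}(x)$. For $t=2^{-i}s\le s/4$, \eqref{hodge} gives
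\begin{equation}\label{green}
\|a\|_{1;x,t}\le C\|a\|_{1;x,s}+C\sum_{t\le\rho\le s}\rho\big(\|F\|_{1;x,\rho}+\|a\|^2_{2;x,\rho}\big),
\end{equation}
where $\rho$ runs over the radii $2^{-i'}s$.

We prove by induction that $\|a\|_{2;x,t}\le K\epsilon_0/s$ for all $t=2^{-i}s\ge\tau$. For $i\le3$ this holds if $K$ is large. If it holds at the radii $2t,4t,\dots,s$, then \eqref{hybrid} and \eqref{green} give
\[
\|a\|_{2;x,t}\le\big(\tfrac12K+C+CK^2\epsilon_0\big)\epsilon_0/s .
\]
The induction closes if we choose $K\ge4C$ and then $\epsilon_0\le1/(4CK)$.
\end{proof}

\section{Stability and compactness}\label{cpt}

The following lemma is a case of Krantz's theorem \cite{K26}, whose proof uses holomorphic bundles on $S^2$. We give a short proof with a different test field.

\begin{lemma}\label{codim}
The singular set of a minimizing harmonic map from a domain in $\mathbb R^n$ into $G$ has dimension at most $n-4$.
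\end{lemma}

\begin{proof}
By dimension reduction \cite{SU82}, it suffices to show that a smooth harmonic map $\phi:S^2\to G$ is constant if $u=\phi(x/|x|)$ is minimizing in $\mathbb R^3$. The form $\alpha=\phi^{-1}d\phi$ is coclosed, so $\alpha=*d\psi$ with $\int_{S^2}\psi=0$. The Maurer--Cartan equation says that $\sum_i[\partial_i\psi,\alpha_i]=2\Delta\psi$. Therefore
\[
\int_{S^2}\langle d\psi,d\psi+[\alpha,\psi]\rangle=-\int_{S^2}|d\psi|^2\le-2\int_{S^2}|\psi|^2 .
\]
The coefficient of $t^2$ in the energy of $u\exp(t\xi)$ is $\int\langle d\xi,d\xi+[u^{-1}du,\xi]\rangle$. With $\xi=\zeta(|x|)\psi$ we obtain
\[
0\le\int_{S^2}|\psi|^2\cdot\int_0^\infty(r^2\zeta'^2-2\zeta^2)\,dr\qquad\text{for all }\zeta\in C_c^\infty(0,\infty).
\]
The sharp constant in Hardy's inequality is $\frac14<2$, so $\psi=0$.
\end{proof}

Let $R_x=\frac12\nabla d(x,\cdot)^2$. Extend $v\in T_xM$ with constant coefficients in normal coordinates at $x$, and put
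\[
W(x,s)=s^{-n}\int_{B_s(x)}|a(R_x)|^2,\qquad Q_{x,s}(v)=s^{2-n}\int_{B_s(x)}|a(v)|^2 .
\]
Let $\lambda_1(x,s)\ge\dots\ge\lambda_n(x,s)$ be the eigenvalues of $Q_{x,s}$, with $\lambda_5=0$ if $n=4$. In any other normal chart containing $B_s(x)$, we have $R_x(y)=y-x+O(s^2)$ on this ball, and $v$ is constant up to $O(s|v|)$. So, when $\vt(x,s)\le C$, a change of chart alters the eigenvalues by a bounded factor and an error $Cs^2$.

\begin{lemma}\label{structure}
There is $c_1>0$ such that, for each $\delta>0$ and all sufficiently small $\mu$, the condition $f(x,s)\le\mu^{n+2}$ implies the following.
\begin{enumerate}
\item[(a)] If $\vt(x,\mu^2s)\ge\epsilon_0$ then $\vt(x,\mu s)\ge\epsilon_0$. If $\vt(x,\mu s)\ge\epsilon_0$ then $\vt(x,s)\ge\epsilon_0$.
\item[(b)] If $\vt(x,\mu s)\ge\epsilon_0$ then $\lambda_4(x,s)\ge c_1$.
\item[(c)] If $N$ is the $\mu s$-neighborhood of $\{y:\vt(y,\mu^2s)\ge\epsilon_0\}$, then $\int_{B_s(x)\cap N}|a|^2\le\delta s^{n-2}$.
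\end{enumerate}
\end{lemma}

\begin{proof}
On $B_{2s}(x)$ we have $s^2h_{\mu^2s}\le C\mu$. So (a) follows from Theorem \ref{eps}.

For (b) and (c), take a sequence of counterexamples with $\mu_i\to0$, and in case (b) with $\lambda_4(x_i,s_i)\to0$. The connections may vary. Rescale $B_{4s_i}(x_i)$ to $B_4$ and use the gauge of Lemma \ref{radial}. Then $b_i\to0$ in $L^2$, the metrics converge to the Euclidean one, and the maps $u_i$ have bounded energy. They minimize the Dirichlet energy up to an additive error tending to zero. This is all that is used in the proof of Luckhaus's compactness theorem (\cite{L88}; see \cite[Section 2.9]{S96}). Hence a subsequence converges strongly in $W^{1,2}(B_3)$ to a minimizing map $u$.

Suppose that $y_i\to y\in B_2$ and that $u$ is smooth near $y$. In rescaled units, strong convergence gives $\limsup_i\vt(y_i,t)\le C_yt<\epsilon_0$ for some fixed small $t$. Theorem \ref{eps} then shows that $\vt(y_i,\mu_i)\to0$ and $\vt(y_i,\mu_i^2)\to0$.

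In case (b), it follows that $0$ is a singular point of $u$. But $u$ is invariant in $n-3$ directions on $B_1$, which contradicts Lemma \ref{codim}. In case (c), it follows that $N_i\cap B_1$ eventually lies in any given neighborhood of the singular set of $u$. This set is closed and null, so strong convergence gives $\int_{N_i\cap B_1}|a_i|^2\to0$, again a contradiction.
\end{proof}

We now fix $\delta=\delta(n,c_1)$, as specified in the proof of Lemma \ref{nonconc}, and a corresponding $\mu\le\min(\frac14,\epsilon_0)$. From now on constants may depend on $\mu$. Put $s_j=\mu^j$ and $e_j=e(\cdot,s_j)$. We only consider $j\ge j_0$, where $j_0=j_0(M,G)$ is large; in particular, all radii that occur are less than $r_0$.

\begin{definition}
A point $x$ is \emph{$j$-good} if $f(x,s_j)\le\mu^{n+2}$. Let
\[
\Sigma_j=\{x:\vt(x,s_{j+1})\ge\epsilon_0\},
\]
and let $\Sigma_j^g$ be the set of its $j$-good points. A \emph{$j$-chain} is a pair $(x,l)$ with $l\ge j$ and $x\in\Sigma_i^g$ for all $j\le i\le l$.
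\end{definition}

By Lemma \ref{structure}(a), a $j$-good point of $\Sigma_{j+1}$ lies in $\Sigma_j^g$. For a $j$-chain $(x,l)$, Lemmas \ref{energy} and \ref{structure} give
\begin{equation}\label{chain}
f(x,t)\le C,\qquad \vt(x,t)\approx1,\qquad \lambda_4(x,t)\ge c\qquad\text{for }s_l\le t\le s_j .
\end{equation}

\section{A packing estimate}\label{pack}

Call a finite family of $j$-chains $(x_\alpha,l_\alpha)$ \emph{separated} if $d(x_\alpha,x_{\alpha'})\ge L\max(r_\alpha,r_{\alpha'})$ for $\alpha\ne\alpha'$, where $r_\alpha=s_{l_\alpha}$. The constant $L=L(M,G)\ge1$ is fixed in the next proof.

\begin{theorem}\label{kraft}
A separated family of $j$-chains with centers in a ball of radius $\bar r=s_j$ satisfies
\[
\sum_\alpha r_\alpha^k\exp\int_{r_\alpha}^{\bar r}(c\lambda_5-CW)(x_\alpha,t)\frac{dt}t\le C\bar r^k .
\]
\end{theorem}

\begin{proof}
We work in normal coordinates at the center of the ball. For a geodesic ball $B$, consider the nonnegative quadratic polynomial
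\[
q_B(z)=\int_B|a_y(y-z)|^2\,dy,\qquad z\in\mathbb R^n .
\]

\emph{Step 1: discs.} By \eqref{chain}, the quadratic part of $q_{B_{r_\alpha}(x_\alpha)}$ has four eigenvalues at least $cr_\alpha^{n-2}$. So there is an affine $k$-plane $V_\alpha$, through a minimum point of this polynomial, with
\begin{equation}\label{plane}
q_{B_{r_\alpha}(x_\alpha)}(z)\ge c_0r_\alpha^{n-2}\dist(z,V_\alpha)^2 .
\end{equation}
Taking $z=x_\alpha$ shows that $\dist(x_\alpha,V_\alpha)\le Cr_\alpha$. Choose a closed $k$-disc $D_\alpha\subset V_\alpha\cap B_{Cr_\alpha}(x_\alpha)$ of radius $r_\alpha$; it is a point if $k=0$. Fix $L$ so large that
\begin{equation}\label{sep}
\dist(D_\alpha,D_{\alpha'})\ge2\max(r_\alpha,r_{\alpha'})\qquad\text{for }\alpha\neq\alpha'.
\end{equation}

\emph{Step 2: entropy.} Choose a random index $\iota$ with probabilities $p_\alpha>0$, and then a uniform random point $\mathsf X\in D_\iota$. Let $\mathsf Z$ be an independent standard Gaussian vector. Put
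\[
\mathsf Y_t=\mathsf X+t\mathsf Z,\qquad \mathsf S_t=t^{-2}\operatorname{Cov}(\mathsf X\mid\mathsf Y_t).
\]
Let $\rho_t$ be the density of $\mathsf Y_t$. Let $\Ent=-\int\rho_t\log\rho_t$ be its entropy and $\mathcal J=\int|\nabla\rho_t|^2/\rho_t$ its Fisher information. The classical identities for the heat flow (see \cite{V00}) are
\[
\frac{d\Ent}{dt}=t\mathcal J,\qquad \frac{d\mathcal J}{dt}=-2t\int\rho_t|\nabla^2\log\rho_t|^2 .
\]
Direct differentiation gives $t^2\nabla^2\log\rho_t(\mathsf Y_t)=\mathsf S_t-\mathrm{Id}$ and $t^2\mathcal J=\EE\,|\EE(\mathsf Z\mid\mathsf Y_t)|^2\le n$. Differentiating $\Ent-\frac12t^2\mathcal J$, we therefore get
\[
\int_\varepsilon^{\bar r}\EE|\mathrm{Id}-\mathsf S_t|^2\frac{dt}t\le\Ent(\bar r)-\Ent(\varepsilon)+\frac n2 .
\]
Since $|\mathsf X|\le C\bar r$, we have $\Ent(\bar r)\le n\log\bar r+C$. Given $\iota=\alpha$, the density of $\mathsf Y_\varepsilon$ is at most $Cr_\alpha^{-k}\varepsilon^{-4}$. The discs are disjoint, so the conditional entropy of $\iota$ given $\mathsf Y_\varepsilon$ tends to $0$ with $\varepsilon$. Thus, for small $\varepsilon$,
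\begin{equation}\label{upper}
\int_\varepsilon^{\bar r}\big(\EE|\mathrm{Id}-\mathsf S_t|^2-4\big)\frac{dt}t\le C+\sum_\alpha p_\alpha\log\big(p_\alpha(\bar r/r_\alpha)^k\big).
\end{equation}

\emph{Step 3: a lower bound for the integrand.} Let $D_\alpha$ be the disc nearest to $\mathsf Y_t$, with ties broken by the order of the indices. Then $\dist(D_\alpha,D_\iota)\le2t|\mathsf Z|$. With a large constant $\ell$, define the polynomial
\[
q=\begin{cases}c_0t^{-2}\dist(\cdot,V_\alpha)^2&\text{if }t<r_\alpha,\\ t^{-n}q_{B_{\ell t}(x_\alpha)}&\text{if }t\ge r_\alpha .\end{cases}
\]
It depends only on $t$ and $\mathsf Y_t$. Write its quadratic part as $t^{-2}\mathsf Q$. Since $q\ge0$, we have $\operatorname{tr}(\mathsf Q\mathsf S_t)\le\EE(q(\mathsf X)\mid\mathsf Y_t)$.

In both cases $\mathsf Q$ has four eigenvalues at least $2/K$, for some constant $K$. For $y,z\ge0$ we have $(1-z)^2+yz\ge\min(1,y/2)$. Apply this to the diagonal entries of $\mathsf S_t$ in an eigenbasis of $\mathsf Q$ to get
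\[
|\mathrm{Id}-\mathsf S_t|^2+K\operatorname{tr}(\mathsf Q\mathsf S_t)\ge4+\min\big(1,\tfrac K2\lambda_5(\mathsf Q)\big).
\]
If $|\mathsf Z|\le1$ and $t\ge r_\iota$, then \eqref{sep} gives $r_\alpha\le t$. Hence $B_t(x_\iota)\subset B_{\ell t}(x_\alpha)$ for suitable $\ell$, and so $\lambda_5(\mathsf Q)\ge c\lambda_5(x_\iota,t)-Ct^2$. The event $|\mathsf Z|\le1$ is independent of $\iota$. Therefore, for small $\varepsilon$, the left side of \eqref{upper} is at least
\begin{equation}\label{lower}
c\,\EE\int_{r_\iota}^{\bar r}\lambda_5(x_\iota,t)\frac{dt}t-C-K\,\EE\int_0^{\bar r}q(\mathsf X)\frac{dt}t .
\end{equation}

\emph{Step 4: the last term.} If $\alpha=\iota$ and $t<r_\iota$, then $q(\mathsf X)=0$. In all other cases $r_\alpha,r_\iota\le\rho:=t(1+|\mathsf Z|)$, by \eqref{sep}. Using \eqref{plane} if $t<r_\alpha$, we then have $q(\mathsf X)\le t^{-n}q_B(\mathsf X)$ for a ball $B\subset B_{C\rho}(x_\iota)\cap B_{C\bar r}(x_\iota)$. On this ball, $y-\mathsf X=R_{x_\iota}(y)+O(r_\iota+\rho^2)$. So if $C\rho\le\bar r$,
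\[
q(\mathsf X)\le C(1+|\mathsf Z|)^n\big(W(x_\iota,C\rho)+r_\iota^2\rho^{-2}+\rho^2\big).
\]
If $C\rho>\bar r$, then $q(\mathsf X)\le C(\bar r/t)^n\le C(1+|\mathsf Z|)^n$. For fixed $\mathsf Z$ we have $dt/t=d\rho/\rho$. By independence,
\[
\EE\int_0^{\bar r}q(\mathsf X)\frac{dt}t\le C+C\,\EE\int_{r_\iota}^{\bar r}W(x_\iota,t)\frac{dt}t .
\]
Let $u_\alpha$ be the $\alpha$-th summand in the theorem, divided by $\bar r^k$. Together with \eqref{upper} and \eqref{lower}, the last inequality gives $\sum p_\alpha\log(u_\alpha/p_\alpha)\le C$. Choosing $p_\alpha$ proportional to $u_\alpha$ yields $\log\sum u_\alpha\le C$.
\end{proof}

\section{Monotonicity with quadratic error}\label{mono}

We measure the distance from a cylindrical cone by
\begin{gather*}
\Gamma(x,t)=\lambda_5(x,t)+W(x,t)+t^2,\qquad
\Gamma_j(z)=\inf_{x\in B_{Ls_j}(z)}\Gamma(x,2Ls_j),\\
\gamma_j(w)=\sup\{\Gamma_j(z):z\in\Sigma_j^g\cap B_{s_j}(w)\},
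\end{gather*}
where $\sup\emptyset=0$. With $\beta=2^{-1/16}$ and $0<\eta<1$, define the measures
\[
\nu_m^\eta=\sum_{i\ge m}\beta^{i-m}(\eta\gamma_i+\eta^{-1}e_i)s_i^{-4}\,dV .
\]

\begin{theorem}\label{monothm}
There are $\eta_0,C>0$ such that, for all $\eta\le\eta_0$ and every $j$-chain $(x,l)$,
\begin{equation}\label{monoest}
\int_{s_l}^{s_j}W(x,t)\frac{dt}t\le C+C\sum_{m=j}^{l-1}s_m^{-k}\nu_m^\eta(B_{3s_m}(x)).
\end{equation}
The left side is also at most $C(1+\sup|F|)$.
\end{theorem}

\subsection{Non-concentration of the radial energy}
For $x\in\Sigma_m^g$ and $i\ge m$ put
\begin{gather*}
\cE_{im}=s_m^{-k}s_i^{-4}\int_{B_{3s_m}(x)}e_i,\qquad
\cD_{im}=s_m^{-k}s_i^{-4}\int_{B_{3s_m}(x)}(\gamma_i+e_i),\\
\cW_m=W(x,3s_m)+\sum_{i\ge m}\mu^{i-m}\cD_{im}.
\end{gather*}

\begin{lemma}\label{nonconc}
If $Y\subset B_{2s_m}(x)$ is an $s_i$-separated set on which $f(\cdot,s_i)\le C$, then
\[
\sum_{w\in Y}\vt(w,s_i)\int_{B_{s_i}(w)}|a(R_x)|^2\le C\beta^{2(i-m)}s_m^n\cW_m .
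\]
\end{lemma}

\begin{proof}
Write $s=s_m$ and $R=R_x$. Let $U_i$ be the $s_i$-neighborhood of $\Sigma_i\cap B_{2s}(x)$, and let $E_i=s^{-n}\int_{U_i}|a(R)|^2$. We claim that
\begin{equation}\label{rec}
E_{i+1}\le\tfrac12E_i+C\mu^{2(i-m)}\cD_{im}.
\end{equation}
Take a maximal $s_i/2$-separated subset of $\Sigma_{i+1}\cap B_{2s}(x)$. The balls $B=B_{s_i}(z)$ centered at its points cover $U_{i+1}$, with overlap at most $C(n)$. If $z$ is not $i$-good, then \eqref{eprop} gives
\[
\int_B|a(R)|^2\le Cs^2s_i^{n-2}\vt(z,s_i)^2\le Cs^2s_i^{-2}\int_Be_i .
\]

If $z$ is $i$-good, then $z\in\Sigma_i^g$ and $B\subset U_i$. Choose $x'\in B_{Ls_i}(z)$ with $\Gamma(x',2Ls_i)\le2\Gamma_i(z)$. In normal coordinates at $z$, we have $R=v+R_{x'}+O(ss_i)$ on $B$, with $v$ constant and $|v|\le Cs$. Let $v'$ be the component of $v$ along the first four eigenvectors of $Q_{z,s_i}$. Since $\lambda_5(z,s_i)\le C\Gamma_i(z)$, we get
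\[
\int_B|a(R-v')|^2\le Cs^2s_i^{n-2}\Gamma_i(z)\le Cs^2s_i^{-2}\int_B\gamma_i .
\]
By parts (b) and (c) of Lemma \ref{structure},
\[
\int_{B\cap U_{i+1}}|a(v')|^2\le2\delta|v'|^2s_i^{n-2}\le\frac{2\delta}{c_1}\int_B|a(v')|^2 .
\]
Therefore
\[
\int_{B\cap U_{i+1}}|a(R)|^2\le\frac{8\delta}{c_1}\int_B|a(R)|^2+Cs^2s_i^{-2}\int_B\gamma_i .
\]
We fix $\delta$ by $8\delta C(n)/c_1=\frac12$. Summing over the balls proves \eqref{rec}. Since $E_m\le CW(x,3s)$ and $2\mu\le1$, iteration gives $E_i\le C2^{m-i}\cW_m$.

Now put $i'=i-\lfloor(i-m)/8\rfloor$, and divide $Y$ into three parts.

The points of $\Sigma_{i'}$ have $\vt(w,s_i)\le C$. They contribute at most $Cs^nE_{i'}$.

The points outside $\Sigma_{i'}$ with $s_{i'+1}^2h_{s_i}(w)\le\epsilon_0^2$ have $\vt(w,s_i)\le C\mu^{i-i'}$. This follows from Theorem \ref{eps}, and is trivial if $i=i'$. They contribute at most $C\mu^{i-i'}s^nW(x,3s)$.

The remaining points have $f(w,s_i)\ge c\mu^{2(i-i')}$, so $\vt(w,s_i)^3\le C\mu^{-4(i-i')}e_i(w)$. Using $|R|\le3s$, they contribute at most $Cs^n\mu^{2(i-m)-4(i-i')}\cE_{im}\le Cs^n\mu^{(i-m)/2}\cW_m$.

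Each of the three bounds is at most $C2^{-(i-m)/8}s^n\cW_m$.
\end{proof}

\subsection{Covariant mollification}
Let $\mathcal P_{wz}$ be parallel transport of $\operatorname{ad}P$-valued tensors along $[z,w]$. Identify $T_wM$ with $\mathbb R^n$ by an orthonormal frame. For $\sigma\le r_0$ and smooth $\phi$ supported in the unit ball, put
\[
S_\phi\omega(w)=\sigma^{-n}\int_M\phi(\sigma^{-1}\exp_w^{-1}z)\,\mathcal P_{wz}\omega(z)\,dz .
\]
All kernels below are derivatives of fixed radial functions and all indices are contracted, so the frame plays no role. Fix a radial $\varphi$ with integral $1$, and let
\[
J(\sigma)=\int_M\langle S_\varphi F_{ij},S_\varphi\Omega_{ij}\rangle,\qquad
I_\sigma(z)=\int_{B_\sigma(z)}\frac{1+|F(y)|}{d(y,z)^{n-1}}\,dy .
\]
Then $J(0^+)=\int\langle F_{ij},\Omega_{ij}\rangle$. Young's convolution inequality gives
\begin{equation}\label{young}
\|I_\sigma\|_{2;w,\sigma}\le C\sigma h_\sigma(w).
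\end{equation}

\begin{lemma}\label{bianchi}
With $f=f(\cdot,\sigma)$, we have
\begin{equation}\label{Jprime}
\begin{split}
|\sigma J'(\sigma)|\le{}&C\int_{\{f\le C\}}\sigma h_\sigma\Big(|Ta|+|X||F|+|a||a(X)|+|X||a|(I_\sigma+\sigma h_\sigma)\Big)\\
&+C\int_{\{f\ge c\}}h_\sigma|X||a| .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The covariant derivatives of $\mathcal P_{wz}$ in $w$ and in $z$ are bounded by $C\int_{[w,z]}(1+|F|)$. Those of $\exp_w^{-1}z$ are $-\mathrm{Id}+O(\sigma^2)$ and $\mathcal P_{wz}+O(\sigma^2)$. Differentiating the kernel, or integrating by parts in $z$, gives for $\omega\in L^1$
\begin{equation}\label{comm}
\sigma\nabla_iS_\phi\omega=-S_{\partial_i\phi}\omega+O(\mathcal R\omega),\qquad
\sigma S_\phi\nabla_i\omega=-S_{\partial_i\phi}\omega+O(\mathcal R\omega),
\end{equation}
where
\[
\mathcal R\omega(w)=\sigma^{1-n}\int_{B_\sigma(w)}|\omega(z)|\Big(\int_{[w,z]}|F|+\sigma\Big)dz .
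\]
Let $\chi=(1-\sigma^{-1}\dist(\cdot,\{f\le1\}))_+$, with $\chi=0$ if this set is empty. Let $\omega$ be $\Omega$ or $a(X)$, so that $|\omega|\le C|X||a|$. We have $|S_\phi F|\le Ch_\sigma$. By \eqref{polar} and \eqref{hls}, $\fint_{B_\sigma(y)}\mathcal RF\le C\sigma^2h_\sigma(y)^2$. Fubini's theorem and \eqref{polar} now give
\begin{align*}
\int\chi\big(|S_\phi F|\,\mathcal R\omega+|S_\phi\omega|\,\mathcal RF\big)&\le C\int_{\{f\le C\}}\sigma h_\sigma|\omega|(I_\sigma+\sigma h_\sigma),\\
\int(1-\chi+\sigma|\nabla\chi|)\,|S_\phi F||S_\psi\omega|&\le C\int_{\{f\ge c\}}h_\sigma|\omega| .
\end{align*}
Write $U\equiv V$ if $|\int\chi(U-V)|$ is bounded by the right side of \eqref{Jprime}. Integration by parts in $w$ and \eqref{comm} give
\begin{equation}\label{move}
\langle S_{\partial_i\phi}F,S_\psi\omega\rangle\equiv-\langle S_\phi F,S_{\partial_i\psi}\omega\rangle\equiv\sigma\langle S_\phi F,S_\psi\nabla_i\omega\rangle .
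\end{equation}

Let $K$ be the compactly supported radial function with $\nabla K(v)=-v\varphi(v)$. Then $\sigma\partial_\sigma S_\varphi=S_{\Delta K}$, and so
\[
\sigma J'=\int\langle S_{\Delta K}F_{ij},S_\varphi\Omega_{ij}\rangle+\langle S_\varphi F_{ij},S_{\Delta K}\Omega_{ij}\rangle .
\]
The part of this integral with weight $1-\chi$ has already been bounded. By \eqref{move}, the second integrand is $\equiv\langle S_{\Delta\varphi}F_{ij},S_K\Omega_{ij}\rangle$. It therefore suffices to show that $\langle S_{\Delta\phi}F_{ij},S_\psi\Omega_{ij}\rangle\equiv0$ for radial $\phi$ and $\psi$.

Apply $\sigma S_{\partial_l\phi}$ to the Bianchi identity $\nabla_lF_{ij}+\nabla_iF_{jl}+\nabla_jF_{li}=0$. By \eqref{comm}, the antisymmetry of $\Omega$, and \eqref{move},
\[
\langle S_{\Delta\phi}F_{ij},S_\psi\Omega_{ij}\rangle\equiv2\langle S_{\partial_i\partial_l\phi}F_{lj},S_\psi\Omega_{ij}\rangle\equiv2\sigma\langle S_{\partial_l\phi}F_{lj},S_\psi\nabla_i\Omega_{ij}\rangle .
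\]
Now insert \eqref{divO}. The three terms without a derivative give the first three terms of \eqref{Jprime}. For the remaining term, \eqref{move} and the antisymmetry of $F$ give
\[
\sigma\langle S_{\partial_l\phi}F_{lj},S_\psi\nabla_j(a(X))\rangle\equiv\langle S_{\partial_j\partial_l\phi}F_{lj},S_\psi(a(X))\rangle=0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{monothm}}
We may assume that $l>j$. Choose a smooth $\psi\ge0$, equal to $1$ on $[0,1]$ and supported in $[0,2)$. With $d=d(x,\cdot)$ and $R=R_x$, put
\[
\Xi_t=t^{2-n}\int_{d/t}^\infty y\psi(y)\,dy,\qquad
X^m=\Big(\int_{s_{m+1}}^{s_m}\Xi_t\frac{dt}t\Big)R,\qquad X=\sum_{m=j}^{l-1}X^m .
\]
Then $X$ is a smooth gradient field, $X^m$ is supported in $B_{2s_m}(x)$, and $|X^m|\le Cs_m^{2-n}|R|$. Since $\nabla R=g+O(d^2)$, direct computation gives
\begin{equation}\label{T}
T=(\Xi_{s_l}-\Xi_{s_j})g+\int_{s_l}^{s_j}\Big(2t^{-n}\psi(d/t)R\otimes R+O(t^{4-n})1_{B_{2t}(x)}\Big)\frac{dt}t .
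\end{equation}
By \eqref{stat} and \eqref{chain},
\[
\int_{s_l}^{s_j}W(x,t)\frac{dt}t\le C+|J(0^+)| .
\]
Also $\int|X^m||a|\le Cs_m^2$. This proves the last assertion of the theorem. It also gives $|J(s_j)|\le Cs_j^{-2}\int|\Omega|\le C$. It remains to integrate \eqref{Jprime} against $d\sigma/\sigma$ over $(0,s_j)$.

Put $\tau_j=\tau_{l-1}=1$, and $\tau_m=s_m^2$ for the other $m$. By \eqref{T}, $|Ta|\le\sum_mt_m$, where $t_m$ is supported in $B_{2s_m}(x)$ and
\[
\|t_m\|_{L^2}\le Cs_m^{1-n/2}(\cW_m^{1/2}+\tau_m).
\]
Let $P_{im}$ be the supremum over $\sigma\in[s_{i+1},s_i]$ of the right side of \eqref{Jprime}, with $X^m$ and $t_m$ in place of $X$ and $|Ta|$. We must bound $\sum P_{im}$ over $i\ge j$ and $j\le m<l$.

\emph{Case $i\ge m$.} Write $s=s_m$, $\theta=\mu^{i-m}$ and $\cE=\cE_{im}$. Cover each domain of integration by balls $B_{s_i}(w)$ with $s_i$-separated centers in that domain. On each ball the slowly varying functions are constant up to bounded factors.

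On $B_{3s}(x)$ we have $\kappa_\sigma\ge c\kappa_s(x)\ge c/s$, that is, $\vt(\cdot,\sigma)\ge c\theta$. So $f^2\le C\theta^{-1/2}e_i$ wherever $f\le C$. By Cauchy--Schwarz, the first term of \eqref{Jprime} is at most $C\theta^{3/4}\cE^{1/2}(\cW_m^{1/2}+\tau_m)$. The second is at most
\[
Cs^{3-n}\int_{B_{3s}(x)\cap\{f\le C\}}\sigma h_\sigma^2\le C\theta^{1/2}\cE .
\]
The third is at most
\[
Cs^{2-n}\sum_wh_\sigma(w)\vt(w,\sigma)\,s_i^{n/2}\|a(R)\|_{L^2(B_{s_i}(w))}.
\]
Here $\sum_ws_i^nh_\sigma^2\vt\le Cs^k\cE$. By Cauchy--Schwarz and Lemma \ref{nonconc}, this term is at most $C\beta^{i-m}(\cE\,\cW_m)^{1/2}$. By \eqref{young} and \eqref{eprop}, the remaining terms are at most
\[
Cs^{3-n}\sigma^{-3}\int_{B_{3s}(x)}\vt\min(f,f^2)\le C\theta\cE .
\]
Altogether,
\[
\sum_{i\ge m}P_{im}\le C\tau_m^2+C\eta\cW_m+C\eta^{-1}\sum_{i\ge m}\beta^{i-m}\cE_{im}.
\]

\emph{Case $i<m$.} Put $f_i=f(x,s_i)$ and $\hat f_m=\sum_{i=j}^m\mu^{m-i}f_i$. On $B_{2s_m}(x)$ we have $\sigma h_\sigma\le Cf_i/s_i$. The integrals of $t_m$, $|X^m||F|$ and $|a||a(X^m)|$ are at most $Cs_m(\cW_m^{1/2}+\tau_m+f_m)$. Split $I_\sigma$ into annuli and use \eqref{young} for the innermost ball. This gives $\|I_\sigma+\sigma h_\sigma\|_{2;x,2s_m}\le C\hat f_m/s_m$, and hence
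\[
\int|X^m||a|(I_\sigma+\sigma h_\sigma)\le Cs_m\hat f_m .
\]
The last integral in \eqref{Jprime} vanishes unless $f_i\ge c$, so it is at most $C\mu^{2(m-i)}f_i^2$. Therefore
\[
\sum_{j\le i<m}P_{im}\le C\hat f_m(\cW_m^{1/2}+\tau_m+\hat f_m)\le C\tau_m^2+C\eta\cW_m+C\eta^{-1}\hat f_m^2 .
\]
Moreover $\sum\hat f_m^2\le C\sum f_m^2\le C\sum\cE_{mm}$, because $\vt(x,s_m)\approx1$.

Adding the two cases, and using $\mu\le\beta$ and $\sum\tau_m^2\le C$, we obtain \eqref{monoest} with the extra term $C\eta\sum_mW(x,3s_m)$ on the right. This term is at most $C\eta(1+\int_{s_l}^{s_j}W\,dt/t)$, so it is absorbed if $\eta_0$ is small. \qed

\section{Global $L^{4,\infty}$-estimate}\label{glob}

The errors enter Theorem \ref{kraft} exponentially. The next proposition converts this into a linear bound.

\begin{proposition}\label{linear}
Let $\nu_j\ge e_js_j^{-4}dV$, $j\ge j_0$, be finite measures. Suppose that every $j$-chain $(x,l)$, $j\ge j_0$, satisfies
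\[
\int_{s_l}^{s_j}W(x,t)\frac{dt}t\le C_*\Big(1+\sum_{m=j}^{l-1}\epsilon_m(x)\Big),\qquad \epsilon_m(x)=s_m^{-k}\nu_m(B_{3s_m}(x)).
\]
Then
\[
\sup_js_j^{-4}|\Sigma_j^g|+\sum_js_j^{-4}\int_M\gamma_j\le C(M,G,C_*)\Big(1+\sum_j\nu_j(M)\Big).
\]
\end{proposition}

\begin{proof}
In this proof constants may depend on $C_*$. Give a $j$-chain the weight
\[
\omega_j(x,l)=s_l^k\exp\Big(c_2\sum_{i=j+1}^l\Gamma(x,2Ls_i)-C_2\sum_{m=j}^{l-1}\epsilon_m(x)\Big).
\]
Along a chain, $\Gamma(x,2Ls_i)\le C$. Also $\Gamma(x,t)\le C\Gamma(x,t')$ for $t\le t'\le2t$. So the first sum is at most $C+C\int_{s_l}^{s_j}(\lambda_5+W)\,dt/t$. For $c_2$ small and $C_2$ large, Theorem \ref{kraft} and the hypothesis give, for every separated family of $j$-chains,
\begin{equation}\label{local}
\sum_{x\in B_{3s_j}(y)}\omega_j(x,l)\le Cs_j^k\qquad\text{for all }y\in M .
\end{equation}

Fix $J\ge j_0$. We construct separated families $\mathcal A_j$ of $j$-chains for $j=J,J-1,\dots,j_0$, starting from $\mathcal A_{J+1}=\emptyset$. Given $\mathcal A_{j+1}$, first discard the chains whose centers are not $j$-good. The others are $j$-chains. Then repeat the following step as long as possible. If some $z\in\Sigma_j^g$ has total weight less than $s_j^k/2$ in $B_{Ls_j}(z)$, delete the chains centered in that ball and insert $(z,j)$, which has weight $s_j^k$.

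Each step preserves separation and increases the total weight by at least $s_j^k/2$. By \eqref{local} the process stops. Call the result $\mathcal A_j$, and put
\[
\Phi_j=\sum_{\mathcal A_j}\omega_j(x,l),\qquad \Psi_j=\sum_{\mathcal A_j}\omega_j(x,l)\Gamma(x,2Ls_j).
\]
Every $z\in\Sigma_j^g$ now has weight at least $s_j^k/2$ in $B_{Ls_j}(z)$. By Fubini's theorem and the definition of $\gamma_j$,
\begin{equation}\label{dom}
s_j^{-4}|\Sigma_j^g|\le C\Phi_j,\qquad s_j^{-4}\int_M\gamma_j\le C\Psi_j .
\end{equation}

We compare consecutive levels. A chain of $\mathcal A_{j+1}$ that is not discarded has
\[
\omega_j\ge\omega_{j+1}\big(1+c_2\Gamma(x,2Ls_{j+1})-C\epsilon_j(x)\big).
\]
If a chain is discarded, then $e_j\ge c$ on $B_{s_j}(x)$, so $\epsilon_j(x)\ge c$. For large $C$ the same inequality therefore holds with $0$ on the left. By \eqref{local} at level $j+1$ and Fubini's theorem, $\sum\omega_{j+1}\epsilon_j(x)\le C\nu_j(M)$. The insertion steps only increase the total weight. Hence
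\[
\Phi_j\ge\Phi_{j+1}+c_2\Psi_{j+1}-C\nu_j(M).
\]
By \eqref{local}, $\Phi_{j_0}+\Psi_{j_0}\le C$. Summing over $j$ gives
\[
\Phi_J+\sum_{j=j_0}^J\Psi_j\le C\Big(1+\sum_j\nu_j(M)\Big).
\]
Since $J$ is arbitrary, \eqref{dom} completes the proof.
\end{proof}

\begin{theorem}\label{weak}
We have $\|\kappa_0\|^4_{L^{4,\infty}(M)}\le C\Lambda$.
\end{theorem}

\begin{proof}
Let $\mathcal S=\sum_js_j^{-4}\int\gamma_j$. First apply Proposition \ref{linear} with $\nu_j=e_js_j^{-4}dV$ and $C_*=C(1+\sup|F|)$. Together with Lemma \ref{carleson}, this shows that $\mathcal S<\infty$.

Next apply it with $\nu_j=\nu_j^\eta$. By Theorem \ref{monothm}, the constant $C_*$ is now independent of $A$ and of $\eta$. Using Lemma \ref{carleson} again, we get
\[
\sup_js_j^{-4}|\Sigma_j^g|+\mathcal S\le C(1+\eta\mathcal S+\eta^{-1}\Lambda).
\]
Fixing $\eta$ small gives $|\Sigma_j^g|\le C\Lambda s_j^4$.

Suppose that $x\notin\Sigma_j^g$ and $h_0(x)\le\mu^{n+2}s_j^{-2}$. Then $x$ is $j$-good, so $\vt(x,s_{j+1})<\epsilon_0$. Theorem \ref{eps} gives $\kappa_0(x)\le C_1/s_{j+1}$. By \eqref{maxthm}, it follows that $|\{\kappa_0>C_1/s_{j+1}\}|\le C\Lambda s_j^4$ for all $j\ge j_0$. Lower levels of $\kappa_0$ are handled by the volume of $M$.
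\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for smooth $A$]
Since $|a|\le\kappa_0$ almost everywhere, $\|a\|_{L^{4,\infty}}^4\le C\Lambda$. By \eqref{hodge}, $\|da\|_{L^{2,\infty}}\le C\Lambda^{1/2}$. The Calder\'on--Zygmund estimate for $d+d^*$, interpolated to $L^{2,\infty}$, completes the proof of \eqref{mainest}.

Let $s$ be so small that $s^2\sup h_0\le\epsilon_0^2$. If $\vt(z,s)\le c$, then Theorem \ref{eps} applies at every point of $B_s(z)$, so $u$ is Lipschitz there. The equation $d^*a=0$ has the form $\Delta u=H(y,u,du)$ with $H$ smooth, so $u$ is smooth near $z$. Thus $\kappa_0\ge c/s$ on the $s$-neighborhood of the singular set, and this neighborhood has volume at most $C\Lambda s^4$. Letting $s\to0$ gives the bound for the Hausdorff measure.

Finally let $n=4$. Let $r\le s_{j_0}$, and let $\epsilon$ be a small constant. Suppose that
\begin{equation}\label{wang}
r\kappa_0(x)\le\epsilon,\qquad \int_{B_{2r}(x)}h_0^2\le\epsilon^4 .
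\end{equation}
For $y\in B_r(x)$ we have $\vt(y,r)\le C\epsilon$. Also $f(y,t)\le C(\int_{B_t(y)}h_0^2)^{1/2}\le C\epsilon^2$ for all $t\le r$. Lemma \ref{structure}(a) then gives $\vt(y,\mu^ir)<\epsilon_0$ for all $i\ge0$. Apply Theorem \ref{eps} at the largest radius $t=\mu^ir$ with $t^2h_0(y)\le\epsilon_0^2$. We get $|a|\le C(r^{-1}+h_0^{1/2})$ almost everywhere on $B_r(x)$.

For small $c$ and $\epsilon$ this gives $\int_{B_{2cr}(x)}|a|^4\le1$, and so $s_a(x)\ge cr$. By Theorem \ref{weak}, \eqref{maxthm} and Fubini's theorem, \eqref{wang} fails on a set of measure at most $C\Lambda r^4$. Hence $\|a\|^4_{\mathcal L^{4,\infty}}\le C\Lambda$.
\end{proof}

\section{Approximation by smooth connections}\label{approx}

\begin{proof}[Proof of Theorem \ref{main} in general]
Choose smooth connections $A_i\to A$ in $W^{1,2}\cap L^4$, so that $F_{A_i}\to F$ in $L^2$. Let $\Theta_i$ be Coulomb minimizers for $A_i$, with forms $a_i$. By \eqref{mainest}, after passing to a subsequence, $\Theta_i\to\Theta$ weakly in $W^{1,2}$ and almost everywhere, and $a_i\to a=\Theta^*A$ in $L^2$ and almost everywhere. For any $W^{1,2}$ section $\Theta'$ we have $\Theta'^*A_i\to\Theta'^*A$ in $L^2$. So $\Theta$ is a Coulomb minimizer for $A$.

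The equation $d^*a_i=0$ and the bound \eqref{mainest} pass to the limit. If $n=4$ and $s_a(x)<r$, then $\int_{B_r(y)}|a|^4>1$ for some $y\in B_r(x)$. By Fatou's lemma, $s_{a_i}(x)\le r$ for all large $i$. Hence the $\mathcal L^{4,\infty}$ bound passes to the limit as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{allgroups}]
By the same approximation we may assume that $A$ is smooth. Split the form of a Coulomb minimizer as $a=a'+a''$, according to $\mathfrak g=[\mathfrak g,\mathfrak g]\oplus\mathfrak z$. Over a ball, $u$ lifts to $G'\times\mathfrak z$ with $G'$ compact and simply connected, and the energy splits. So the $G'$ component is minimizing on balls for the semisimple part of $A$. Sections \ref{prep}--\ref{glob} use only this local minimality, so $a'$ satisfies \eqref{mainest}.

The central part satisfies $d^*a''=0$ and $|da''|\le|F|$. Multiplying $\Theta$ by harmonic maps into the central torus changes $a''$ by the elements of a full lattice in the space of harmonic $\mathfrak z$-valued $1$-forms. By minimality, the harmonic part of $a''$ is bounded. Thus $\|a''\|_{L^4}\le C\|a''\|_{W^{1,2}}\le C(1+\|F\|_{L^2})$.
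\end{proof}

\section*{Appendix: Optimality}

\emph{The power of $\Lambda$.} Let $G$ be nontrivial. Fix a smooth non-flat connection form $b$ with compact support in the open unit cube. The infimum of $\int|u^{-1}du+u^{-1}bu|^2$ over $W^{1,2}$ maps $u$ into $G$ is attained. It is positive, because $b$ is not flat. Divide a coordinate cube of $M$ into $N^n$ equal cubes, put a rescaled copy of $b$ in each, and extend by zero on the trivial bundle. Then $\Lambda\approx N^4$, while in every gauge $\int|a|^2\ge cN^n\cdot N^{2-n}$. Hence $\|a\|^4_{L^{4,\infty}}\ge c\|a\|_{L^2}^4\ge c\Lambda$ in every gauge.

\emph{The space.} Let $n=4$ and let $P$ be an $\mathrm{SU}(2)$-bundle with $c_2\neq0$. Suppose that a smooth connection had a gauge with $a\in L^{4,q}$, $q<\infty$. The $L^{4,q}$ norm is absolutely continuous, so $s^{-2}\int_{B_s(x)}|a|^2\to0$ uniformly in $x$. By Poincar\'e's inequality the section would have vanishing mean oscillation. Mollifying it and projecting back to $P$ would give a continuous section, which is impossible. For $n>4$, take the product with a torus and restrict to a generic slice. The slice again has $a\in L^{4,\max(q,4)}$, by Minkowski's inequality applied to the distribution function.

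\emph{The group.} Let $G=\mathrm U(1)$, and let $A$ be a smooth coexact form on the trivial bundle. Since $u^{-1}du$ is closed, the coexact part of $a$ equals $A$ in every gauge. So $\|A\|_{L^{4,\infty}}\le C\|a\|_{L^{4,\infty}}$. For $n>4$, concentrating $A$ at a point shows that $\|A\|_{L^{4,\infty}}$ is not bounded by any function of $\|dA\|_{L^2}$. For $n=4$, replacing $A$ by $tA$ shows that the linear growth in Corollary \ref{allgroups} is optimal.

\end{document}
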